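\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}

\title{Poincar\'e metric and entropy of hyperbolic laminations
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinh, Nguy\^en and Sibony proved that on a smooth compact lamination by
hyperbolic Riemann surfaces, the leafwise Poincar\'e metric is H\"older
continuous and the hyperbolic entropy lies in $[2,\infty)$. We give a short
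proof based on the maximum principle and Gronwall's lemma. It uses no
quasiconformal map and applies to laminations which are only Lipschitz.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F75, 30F45, 37B40.

\bigskip
\noindent
{\bf Notation.} We give the unit disc $\D$ the Poincar\'e metric
$4(1-|\xi|^2)^{-2}|d\xi|^2$, of curvature $-1$. We write $r\D:=\{|\xi|<r\}$ and
$\D_R:=\tanh(R/2)\D$, so that $\D_R$ has hyperbolic radius $R$. On any
hyperbolic Riemann surface, $\omega_P$ and $\dist_P$ stand for the Poincar\'e
metric and distance. For a point $x$ of a lamination, $L_x$ is its leaf and
$\phi_x:(\D,0)\to (L_x,x)$ is a universal covering map. The constants implied
by $\lesssim$ depend only on the lamination, its metrics, a fixed finite atlas
and a fixed exponent $\alpha$.

\section{Introduction} \label{introduction}

The purpose of this note is to give a simple proof of the main results of
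Dinh-Nguy\^en-Sibony \cite{DNS1} on a smooth compact lamination $(X,\Lc)$ by
hyperbolic Riemann surfaces. These are the H\"older continuity of the
Poincar\'e metric of the leaves \cite[Theorem 2.1]{DNS1} and the finiteness of
the hyperbolic entropy $h(\Lc)$ \cite[Theorem 3.10]{DNS1}. We also recover
their bound $h(\Lc)\geq 2$.

That the Poincar\'e metric varies continuously is a theorem of Candel
\cite{Candel}, see also Verjovsky \cite{Verjovsky}. Other proofs were given by
Alvarez-Smith \cite{AlvarezSmith}, one of them through the curvature equation,
and by Mu\~niz-Verjovsky \cite{MunizVerjovsky} through the Ricci flow. For the
H\"older estimate, the only method we know of is the one in \cite{DNS1}. There,
a disc of large hyperbolic radius in a leaf is projected to a nearby leaf along
chains of plaques. The projections are glued together, the result is made
holomorphic by solving a Beltrami equation, and the new map is compared with a
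covering map. This is done for laminations of transverse class
$\Cc^{2+\beta}$, $\beta>0$. The method was extended to singular foliations by
Dinh-Nguy\^en-Sibony \cite{DNS2} and Bacher \cite{Bacher1,Bacher2}, see also the
survey by Nguy\^en \cite{Nguyen}.

In Section \ref{section_poincare}, we compare only two plaques of one flow box.
The maximum principle shows that the modulus of continuity $m$ of the logarithm
of the metric satisfies
$$m(\delta)\leq \theta\, m(K^2\delta)+O(\delta) \quad \mbox{with}\quad \theta<1.$$
Since $m$ is bounded, the H\"older estimate follows by iteration. Candel's
theorem is not used. Applying the maximum principle to the quotient of two
conformal metrics is the idea of Ahlfors \cite{Ahlfors}. Obtaining a H\"older
exponent by weighing a contraction against an expansion is familiar from the
invariant section theorems of Hirsch-Pugh-Shub \cite{HPS}.

In Section \ref{section_entropy}, we deduce the finiteness of the entropy from
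the H\"older estimate. A covering map sends the radii of $\D$ to geodesics, so
it is enough to apply Gronwall's lemma to the geodesic equation. Each radius is
treated separately and there is nothing to glue. The leafwise geodesic flow was
used earlier in the study of geometric entropy, e.g. by Hurder \cite{Hurder},
and the final count of balls is the usual one for Lipschitz maps, see
Katok-Hasselblatt \cite[Chapter 3]{KatokHasselblatt}.

Section \ref{section_lower} contains the lower bound. It rests on the
observation of \cite{DNS1} that points of a plaque are separated at time $R$
once their distance exceeds a multiple of $e^{-R}$. We obtain this from the
maximum principle as well. The entropy of harmonic measures, also studied in
\cite{DNS1}, is not needed and will not be discussed.

\section{H\"older continuity of the Poincar\'e metric} \label{section_poincare}

In this section, we fix the setting and prove the H\"older estimate.

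Let $(X,\Lc)$ be a compact Riemann surface lamination. It is covered by flow
boxes $\B\times\T$, with $\B$ a domain in $\C$ and $\T$ a locally compact subset
of some $\R^k$. The changes of coordinates have the form
$$(z,t)\mapsto \big(\Psi(z,t),\Lambda(t)\big),$$
with $\Psi$ holomorphic in $z$. We call the lamination {\it Lipschitz} if $\Psi$
and $\Lambda$ are locally Lipschitz. By Cauchy's formula, so is then
$\partial_z\Psi$. Smooth laminations in the sense of \cite{DNS1} are Lipschitz.

Fix a distance $\dist_X$ on $X$ which is locally bi-Lipschitz equivalent to the
Euclidean one in flow boxes. Fix also a Hermitian metric $\omega$ on the leaves
with locally Lipschitz coefficients, e.g. a smooth one when the lamination is
smooth. Assume that all leaves are hyperbolic and define $\eta:X\to(0,\infty)$
by $\omega=\eta^2\omega_P$. Our first aim is the following result, due to
Dinh-Nguy\^en-Sibony in the smooth case.

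\begin{theorem} \label{th_holder}
For every compact Lipschitz lamination by hyperbolic Riemann surfaces, the
functions $\eta$ and $\log\eta$ are H\"older continuous on $X$.
\end{theorem}

After an affine change of $z$, each point of $X$ has a compact neighbourhood
$\U=5\overline\D\times\T$ inside a flow box, in which it lies over $z=0$. Call
$\D\times\T$ the {\it core} of $\U$. We keep finitely many of these sets, such
that the interiors of their cores cover $X$, and call them {\it boxes}. In a
box, write
$$\omega=e^{2a}|dz|^2 \quad \mbox{and}\quad \omega_P=e^{2u}|dz|^2.$$
The function $u$ is smooth in $z$. If $\Delta$ is the Euclidean Laplacian in
$z$, then, since $\omega_P$ has curvature $-1$,
\begin{equation} \label{eq_curvature}
\log\eta=a-u \quad\mbox{and}\quad \Delta u=e^{2u}.
\end{equation}
The covering has a Lebesgue number, and locally Lipschitz maps are Lipschitz on
compact sets. So, there are constants $0<\delta_0\leq 1$ and $K>1$ such that
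\begin{enumerate}
\item[(A1)] any two points at distance at most $\delta_0$ lie in the core of a
common box;
\item[(A2)] for two points $x_j=(z_j,t_j)$ of a box,
$$K^{-1}\dist_X(x_1,x_2)\leq |z_1-z_2|+|t_1-t_2|\leq K\dist_X(x_1,x_2);$$
\item[(A3)] the functions $a$, and the maps $\Psi$, $\partial_z\Psi$, $\Lambda$
attached to the intersection of two boxes, are bounded and Lipschitz.
\end{enumerate}

Given two points $x_j=(z_j,t_j)$ in the part $2\D\times\T$ of a box, define
\begin{equation} \label{eq_v}
v(\xi):=u(z_1+\xi,t_1)-u(z_2+\xi,t_2) \quad \mbox{for}\quad \xi\in\overline\D.
\end{equation}
The theorem will follow from the next estimate.

\begin{proposition} \label{prop_contraction}
There is a constant $0<\theta<1$, independent of the box and of $x_1,x_2$, such
that $|v(0)|\leq\theta\max_{\overline\D}|v|$.
\end{proposition}

We first need bounds on $u$. They are classical, see \cite{Candel}. For
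completeness, we recall the proof, which uses the reparametrization of Brody
\cite{Brody}.

\begin{lemma} \label{lemma_bounds}
There is a constant $\gamma>0$ such that $4\gamma\leq e^{2u}\leq 4$ on the part
$4\overline\D\times\T$ of each box. In particular, $\log\eta$ is bounded on $X$.
\end{lemma}
\proof
Schwarz's lemma for the inclusion of $5\D\times\{t\}$ in its leaf gives
$e^u\leq 10/(25-|z|^2)\leq 2$ when $|z|\leq 4$. For the lower bound, by
\eqref{eq_curvature}, it suffices to bound $\eta$ from above.

Suppose that $\eta(x_n)\to\infty$. Measure derivatives with the Euclidean metric
at the source and $\omega$ at the target. The function
$({1\over2}-|\xi|)|\phi_{x_n}'(\xi)|$ equals $\eta(x_n)$ at $0$. Let $2r_n$ be
its maximum on ${1\over2}\overline\D$, attained at $\xi_n$. Then $r_n\to\infty$
and the maps
$$f_n(\zeta):=\phi_{x_n}\big(\xi_n+\zeta/|\phi_{x_n}'(\xi_n)|\big)$$
satisfy $|f_n'(0)|=1$ and $|f_n'|\leq 2$ on $r_n\D$. By Ascoli's theorem, a
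subsequence converges locally uniformly to a map $f:\C\to X$. Locally, in a box,
the first component of $f_n$ is holomorphic and the second one is constant.
Hence, $f$ is a holomorphic map into a leaf and $|f'(0)|=1$. This is impossible
since the leaves are hyperbolic.
\endproof

\noindent
{\bf Proof of Proposition \ref{prop_contraction}.}
By \eqref{eq_curvature}, Lemma \ref{lemma_bounds} and the mean value theorem for
$s\mapsto e^{2s}$, we have
\begin{equation} \label{eq_linear}
\Delta v=cv \quad \mbox{for a function $c$ with}\quad 8\gamma\leq c\leq 8.
\end{equation}
There is nothing to prove if $v(0)=0$, so by symmetry we can assume $v(0)>0$.
Let $M\geq v(0)$ be the maximum of $v(\xi)/(1+\gamma|\xi|^2)$ on $\overline\D$,
attained at $\xi_0$. The function $v-M(1+\gamma|\xi|^2)$ is also maximal at
$\xi_0$, and its Laplacian there is
$$c(\xi_0)v(\xi_0)-4\gamma M\geq 8\gamma M-4\gamma M>0.$$
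So, $\xi_0$ is on the unit circle and
$v(0)\leq M= v(\xi_0)/(1+\gamma)$. Take $\theta:=1/(1+\gamma)$.
\hfill $\square$

\bigskip
\noindent
{\bf End of the proof of Theorem \ref{th_holder}.}
Fix $0<\alpha\leq 1$ such that $\theta K^{2\alpha}<1$. For $\delta>0$, set
$$m(\delta):=\sup\big\{|\log\eta(x_1)-\log\eta(x_2)|:\
\dist_X(x_1,x_2)\leq\delta\big\}.$$
This function is bounded by Lemma \ref{lemma_bounds}.

Assume that $\dist_X(x_1,x_2)\leq\delta\leq\delta_0$. By (A1), we can write
$x_j=(z_j,t_j)$ in the core of a box. By (A2), for $|\xi|\leq 1$, the two points
$(z_j+\xi,t_j)$ are at distance at most $K^2\delta$. Since $u=a-\log\eta$ and
$a$ is Lipschitz, we get
$$|\log\eta(x_1)-\log\eta(x_2)|\leq |v(0)|+O(\delta)
\quad\mbox{and}\quad \max_{\overline\D}|v|\leq m(K^2\delta)+O(\delta).$$
Proposition \ref{prop_contraction} then gives a constant $C$ such that
$$m(\delta)\leq\theta\, m(K^2\delta)+C\delta^\alpha.$$
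As $m$ is bounded, this also holds for $\delta>\delta_0$ after increasing $C$.
Iterating $n$ times, we obtain
$$m(\delta)\leq\theta^n\sup m+C\delta^\alpha\sum_{j=0}^{n-1}(\theta K^{2\alpha})^j.$$
Letting $n\to\infty$ yields $m(\delta)\lesssim\delta^\alpha$. So, $\log\eta$ is
$\alpha$-H\"older. Since it is bounded, $\eta$ is $\alpha$-H\"older too.
\hfill $\square$

\begin{remark}\rm
The exponent is explicit: any $0<\alpha\leq 1$ with
$\alpha<\log(1+\gamma)/(2\log K)$ is admissible. Here, $K$ is the distortion of
the boxes and $4\gamma$ is a lower bound for the density of the Poincar\'e
metric in them. We keep such an $\alpha$ from now on.
\end{remark}

\section{Finiteness of the hyperbolic entropy} \label{section_entropy}

In this section, we recall the definition of the entropy from \cite{DNS1} and
bound it from above. For $R>0$, consider the distance
$$\dist_R(x,y):=\inf_{\phi_x,\phi_y}\ \sup_{\xi\in\D_R}
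\dist_X\big(\phi_x(\xi),\phi_y(\xi)\big).$$
The infimum is over the choices of the two covering maps, each of which is
determined up to a rotation of $\D$. If $N(R,\epsilon)$ is the least number of
balls of radius $\epsilon$ for $\dist_R$ which cover $X$, the {\it hyperbolic
entropy} is
$$h(\Lc):=\sup_{\epsilon>0}\limsup_{R\to\infty}{1\over R}\log N(R,\epsilon).$$

\begin{theorem} \label{th_finite}
Every compact Lipschitz lamination by hyperbolic Riemann surfaces has finite
hyperbolic entropy.
\end{theorem}

This is a consequence of the following comparison of distances.

\begin{proposition} \label{prop_bowen}
There is a constant $\lambda>0$ such that for all $x,y\in X$ and $R>0$
$$\dist_R(x,y)\lesssim e^{\lambda R}\dist_X(x,y)^\alpha.$$
\end{proposition}

We begin with the regularity of $\partial_z u$, which is the coefficient of the
geodesic equation.

\begin{lemma} \label{lemma_gradient}
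For two points $x_j=(z_j,t_j)$ in the part $2\D\times\T$ of a box, we have
$$|u(x_1)-u(x_2)|+|\partial_zu(x_1)-\partial_zu(x_2)|
\lesssim |z_1-z_2|+|t_1-t_2|^\alpha.$$
\end{lemma}
\proof
Every smooth function $f$ on $\overline\D$ satisfies
$$|\nabla f(0)|\lesssim \max_{\overline\D}|f|+\max_{\overline\D}|\Delta f|.$$
This is obtained by differentiating Green's representation formula, see also
\cite[Theorem 3.9]{GilbargTrudinger}. Take first $f(\xi)=u(z+\xi,t)$ with
$|z|\leq 3$. By \eqref{eq_curvature} and Lemma \ref{lemma_bounds}, we find that
$u$ is uniformly Lipschitz in $z$ on $3\overline\D\times\T$. By Theorem
\ref{th_holder}, $u=a-\log\eta$ is uniformly $\alpha$-H\"older in $t$. So, the
function $v$ in \eqref{eq_v} satisfies
$\max_{\overline\D}|v|\lesssim |z_1-z_2|+|t_1-t_2|^\alpha$. Since
$|\Delta v|\leq 8|v|$ by \eqref{eq_linear}, we conclude by taking $f=v$.
\endproof

In what follows, geodesics and unit vectors refer to the Poincar\'e metric of
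the leaves, and geodesics have speed 1. In a box, a unit vector has coordinates
$(z,w,t)$, where $(z,t)$ is its base point and $w\in\C$ satisfies
$|w|=e^{-u(z,t)}$. The velocity of a geodesic solves the system
\begin{equation} \label{eq_geodesic}
\dot z=w,\qquad \dot w=-2\,\partial_zu(z,t)\,w^2,\qquad \dot t=0.
\end{equation}
Put $\ell:=\sqrt\gamma$. By Lemma \ref{lemma_bounds}, we have $|w|\leq 1/(2\ell)$
over $2\D\times\T$. Hence, a geodesic which starts in the core of a box remains
in one set $2\D\times\{t\}$ during the time $\ell$.

\bigskip
\noindent
{\bf Proof of Proposition \ref{prop_bowen}.}
For two unit vectors $(z_j,w_j,t_j)$ based in the part $2\D\times\T$ of a box
$\U$, define
$$\rho_\U:=|z_1-z_2|+|w_1-w_2|+|t_1-t_2|^\alpha.$$
Note that $|t_1-t_2|\lesssim |t_1-t_2|^\alpha$ because $\T$ is bounded. There is
a constant $B>1$ with the following properties.
\begin{enumerate}
\item[(B1)] The base points are at distance at most $B\rho_\U$.
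\item[(B2)] If both base points also lie in the core of a box $\U'$, then
$\rho_{\U'}\leq B\rho_\U$.
\item[(B3)] For the velocities of two geodesics starting in the core of $\U$, we
have $\rho_\U(s)\leq B\rho_\U(0)$ at all times $0\leq s\leq\ell$.
\end{enumerate}
Indeed, (B1) follows from (A2). Property (B2) follows from (A3), since the new
coordinates are $(\Psi,w\,\partial_z\Psi,\Lambda(t))$ and $w$ is bounded. For
(B3), the term $|t_1-t_2|^\alpha$ is constant in time, while
\eqref{eq_geodesic} and Lemma \ref{lemma_gradient} give
$|\dot z_1-\dot z_2|+|\dot w_1-\dot w_2|\lesssim\rho_\U$, as $w$ and
$\partial_z u$ are bounded. So, Gronwall's lemma applies. Increasing $B$, we also
get from Lemmas \ref{lemma_bounds} and \ref{lemma_gradient} and from (A2) that
\begin{enumerate}
\item[(B4)] if $w_1$ and $w_2$ have the same argument, then
$\rho_\U\leq B\,\dist_X(x_1,x_2)^\alpha$, where $x_1,x_2$ are the base points.
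\end{enumerate}

Set $\delta:=\dist_X(x,y)$ and $n:=\lceil R/\ell\rceil$. We show that
$\dist_R(x,y)\lesssim B^{2n+1}\delta^\alpha$, which gives the proposition with
$\lambda:=2\ell^{-1}\log B$. Since $\dist_R\leq\diam X$, we can assume that
$B^{2n+1}\delta^\alpha\leq\delta_0$. Then $\delta\leq\delta_0$, so $x$ and $y$
lie in the core of a box $\U_0$. Choose $\phi_x$ and $\phi_y$ with positive
derivative at $0$ in the coordinate $z$ of $\U_0$. Fix $\zeta$ with $|\zeta|=1$
and consider the two geodesics
$$s\mapsto\phi_x\big(\zeta\tanh(s/2)\big) \quad\mbox{and}\quad
s\mapsto\phi_y\big(\zeta\tanh(s/2)\big).$$

Suppose that at time $j\ell$, with $0\leq j<n$, they both lie in the core of a
box $\U_j$ and that $\rho_{\U_j}\leq B^{2j+1}\delta^\alpha$. By (B4), this is
true for $j=0$. By (B3), we have $\rho_{\U_j}\leq B^{2j+2}\delta^\alpha$ on the
interval $[j\ell,(j+1)\ell]$. By (B1), at each time in this interval, the
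distance between the two geodesics is at most
$$B^{2j+3}\delta^\alpha\leq B^{2n+1}\delta^\alpha\leq\delta_0.$$
So, by (A1) and (B2), at time $(j+1)\ell$ they lie in the core of a box
$\U_{j+1}$ and $\rho_{\U_{j+1}}\leq B^{2j+3}\delta^\alpha$. By induction, their
distance is at most $B^{2n+1}\delta^\alpha$ up to time $n\ell\geq R$. Since
$\phi_x$ and $\phi_y$ were chosen independently of $\zeta$, the result follows.
\hfill $\square$

\bigskip
\noindent
{\bf End of the proof of Theorem \ref{th_finite}.}
The boxes are bounded subsets of $\C\times\R^k$. So, by (A2), for
$0<\delta\leq 1$ we can cover $X$ by $O(\delta^{-k-2})$ balls of radius $\delta$
for $\dist_X$. By Proposition \ref{prop_bowen}, if $\delta^\alpha$ is a small
constant times $\epsilon e^{-\lambda R}$, each of them is contained in a ball of
radius $\epsilon$ for $\dist_R$. Hence, $h(\Lc)\leq (k+2)\lambda/\alpha$.
\hfill $\square$

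\section{Lower bound for the entropy} \label{section_lower}

We finally show that a small disc in any leaf already forces the entropy to be
at least 2.

\begin{theorem} \label{th_lower}
Every non-empty compact Lipschitz lamination by hyperbolic Riemann surfaces
satisfies $h(\Lc)\geq 2$.
\end{theorem}

Fix a universal covering map $\phi:\D\to L$ of a leaf and set
$\epsilon_0:=\ell/(2K)$, with $\ell$ as in Section \ref{section_entropy}.

\begin{lemma} \label{lemma_gap}
If $\xi,\xi'\in\D$ satisfy $\dist_P(\xi,\xi')=\ell$, then
$\dist_X(\phi(\xi),\phi(\xi'))\geq\epsilon_0$.
\end{lemma}
\proof
Write $\phi(\xi)=(z,t)$ in the core of a box. The image of the geodesic from
$\xi$ to $\xi'$ stays in $2\D\times\{t\}$ and ends at a point $(z',t)$. It is
homotopic there to the straight segment from $z$ to $z'$, which therefore lifts
to a path from $\xi$ to $\xi'$. Since $e^u\leq 2$, we get $\ell\leq 2|z-z'|$ and
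we conclude by (A2).
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_lower}.}
Let $p,q\in\D_{\ell/2}$ be such that $\dist_R(\phi(p),\phi(q))<\epsilon_0$. Then
there are automorphisms $\tau_p,\tau_q$ of $\D$, sending $0$ to $p$ and $q$
respectively, with $\dist_X(\phi\circ\tau_p,\phi\circ\tau_q)<\epsilon_0$ on
$\overline\D_R$. The continuous function $\dist_P(\tau_p,\tau_q)$ is less than
$\ell$ at $0$, and by Lemma \ref{lemma_gap}, it omits the value $\ell$ on
$\overline\D_R$. So, $\sigma:=\tau_p^{-1}\circ\tau_q$ moves each point of
$\overline\D_R$ by a Poincar\'e distance less than $\ell$.

Within Poincar\'e distance $\ell$ of $\partial\D_R$, we have
$1-|\xi|^2\lesssim e^{-R}$. Hence, $|\sigma(\xi)-\xi|\lesssim e^{-R}$ on
$\partial\D_R$. The maximum principle for the holomorphic function
$\sigma(\xi)-\xi$ gives
$${|p-q|\over 2}\leq{|p-q|\over|1-\overline pq|}=|\sigma(0)|\lesssim e^{-R}.$$
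So, the preimage by $\phi$ of a ball of radius $\epsilon_0/3$ for $\dist_R$
meets $\D_{\ell/2}$ in a set of Euclidean diameter $O(e^{-R})$. Comparing areas,
we obtain $e^{2R}\lesssim N(R,\epsilon_0/3)$ and therefore $h(\Lc)\geq 2$.
\hfill $\square$

\end{document}
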